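# Gravitational Slip from a Scale-Dependent Newton's Constant $G$ at All Wavelengths

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A Newton's constant that runs as $G(\Box)$ splits the two potentials $\phi$ and $\psi$ of the conformal Newtonian gauge. The resulting slip function $\eta=\psi/\phi-1$ has so far been estimated only for $k\to0$, in a harmonic approximation and with an integration constant fixed by hand. Here we compute it at every wavenumber, for a flat universe with dust and a cosmological constant. We work to first order in the amplitude $c_0$ of the running and make no further approximation. At long wavelengths we show that $\eta/c_0$ is negative at all times, and we obtain it in closed form in the matter era. The logarithm of the earlier estimate is absent. At short wavelengths the slip is not suppressed by the factor $(k\xi)^{-1/\nu}$ that governs $G(k)$. It oscillates, with an envelope proportional to $k^{1-1/2\nu}$. It therefore falls only as $k^{-1/2}$ for the lattice exponent $\nu=1/3$, and does not fall at all for $\nu=1/2$.

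## 1. Introduction

In general relativity (GR) a pressureless fluid produces equal scalar potentials $\phi$ and $\psi$. Many modified theories break this equality, which makes the slip function $\eta=\psi/\phi-1$ a common test of them. One such theory comes from the ultraviolet fixed point scenario for quantum gravity. There Newton's constant grows in the infrared, with a critical exponent $\nu$ and a correlation length $\xi$ of cosmological size. Hamber and Williams [1] expressed this running covariantly through a nonlocal operator $G(\Box)$.

Hamber and Toriumi studied its effect first on density perturbations [2] and then on the slip [3] (see also the review [4]). For dust with a cosmological constant they found

$$\eta(a)=\frac{16}{3\nu}\,\frac{\delta G(a)}{G_0}\,\log\frac{a}{a_\xi}. \tag{1.1}$$

Their derivation takes $k\to0$, gives all fields a harmonic time dependence, and assumes that the perturbations vary much faster than the background. The constant $a_\xi$ is fixed by a separate choice. Later work with Boltzmann codes [5] replaced $G(\Box)$ by a function $G(k)$ and set $\phi=\psi$. We know of no calculation of the slip in this model at finite $k$.

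In this paper we remove these approximations. Our starting point is the representation of fractional powers of $\Box$ by massive propagators, due to López Nacir and Mazzitelli [6]. We also build on studies of $\Box^{-1}$ acting on cosmological tensors [7–9], which found growing homogeneous modes. Cusin et al. [8] also found subhorizon growth in a model with a nonlocal Weyl term, and a related amplification controls our short-wavelength result.

The paper is organized as follows. Section 2 gives the field equations and defines the nonlocal operator. Section 3 reduces the tensor box to ordinary differential equations and gives the slip for arbitrary $k$. Section 4 evaluates it at long and short wavelengths, and Section 5 discusses the scope of the results. Two appendices contain the estimates needed for the limits.

## 2. Running Newton's Constant $G(\Box)$

With signature $(-+++)$ and $\alpha\equiv1/2\nu$, the effective field equations are

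$$R_{\mu\nu}-\tfrac12g_{\mu\nu}R+\lambda g_{\mu\nu}=8\pi G_0\left(T_{\mu\nu}+T^{vac}_{\mu\nu}\right),\qquad T^{vac}_{\mu\nu}=c_0\,\xi^{-2\alpha}\,(-\Box+\mu^2)^{-\alpha}\,T_{\mu\nu}, \tag{2.1}$$

with $T_{\mu\nu}=\rho u_\mu u_\nu$. Ref. [3] takes $\lambda=3/\xi^2$, and either $\mu=0$ or the infrared regulated value $\mu=1/\xi$. We allow any $0\le\mu^2\le\lambda/3$ and any $\alpha\ge1$.

### 2.1 Zeroth order fields

To first order in $c_0$, the tensor $T^{vac}_{\mu\nu}$ is evaluated on a solution of GR. We take a spatially flat background with cosmic time $t$, conformal time $\tau$ and matter fraction $\Omega(t)$. Both times vanish at the big bang. Dots and primes denote $\partial_t$ and $\partial_\tau$, and $\mathcal H=a'/a$. We put

$$r\equiv6\pi G_0\bar\rho=\tfrac94\left(H^2-\tfrac13\lambda\right)=\tfrac94\,\Omega H^2 , \tag{2.2}$$

so that $r\simeq t^{-2}$ at early times. The comoving density contrast is $\delta(t)e^{i\mathbf k\cdot\mathbf x}$, where $\ddot\delta+2H\dot\delta=\frac23r\delta$. We take the growing mode, for which $\dot\delta>0$. Its amplitude cancels in $\eta$, so we normalize it by $\delta/a\to1$ as $t\to0$.

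The operator $\Box$ commutes with the trace. The trace of $T_{\mu\nu}$ thus contributes only a multiple of $g_{\mu\nu}$ to $T^{vac}_{\mu\nu}$, and this has no anisotropic stress. We need only the traceless part $\rho S_{\mu\nu}$, where

$$S_{\mu\nu}=u_\mu u_\nu+\tfrac14g_{\mu\nu}.$$

No equation of state for the vacuum contribution has to be assumed.

### 2.2 Definition of the fractional power

Let $X_{\mu\nu}(m^2)$ be the retarded solution of

$$(-\Box+\mu^2+m^2)\,X_{\mu\nu}=6\pi G_0\,\rho\,S_{\mu\nu}. \tag{2.3}$$

The retarded integral diverges at $t=0$. As in Refs. [1–3], we define the nonlocal term by analytic continuation: we multiply the source by $t^\beta$, solve for large $\beta$, and continue to $\beta=0$. Section 3.1 shows that this selects the unique solution that is a power series in $t^{1/3}$. That solution is entire in $m^2$, and Appendix A shows that it is bounded for real $m$.

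The action of $(-\Box+\mu^2)^{-\alpha}$ on the source is then

$$X_\alpha=\frac1\pi\int_{\mathcal L}dm\,(im)^{1-2\alpha}\,X(m^2), \tag{2.4}$$

where $\mathcal L$ is the real axis, indented below $m=0$. This is the mass integral of Ref. [6], continued in $\alpha$. It is analytic for $\mathrm{Re}\,\alpha>1$, and at $\alpha=1$ it reduces to $X_1=X(0)$. Equation (2.3) gives $(-\Box+\mu^2)X_{\alpha+1}=X_\alpha$. Hence $X_\alpha$ continues to the ordinary powers of $-\Box+\mu^2$ at negative integer $\alpha$, as required in Ref. [1].

For $1<\alpha<2$ the contour can be collapsed onto the real axis:

$$X_\alpha=\frac{2\sin\pi\alpha}{\pi}\int_0^\infty dm\;m^{1-2\alpha}\left[X(m^2)-X(0)\right]. \tag{2.5}$$

## 3. Relativistic Treatment of the Perturbations

### 3.1 Tensor box in the comoving gauge

We use the synchronous gauge comoving with the dust, so that $u_\mu=-\partial_\mu t$. Let $\gamma_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$, let $n_\mu$ be the unit vector along $\mathbf k$, and put $p=k/a$. A scalar-type traceless perturbation is a combination of $S_{\mu\nu}$ and

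$$Q_{\mu\nu}=u_\mu n_\nu+n_\mu u_\nu,\qquad N_{\mu\nu}=n_\mu n_\nu-\tfrac13\gamma_{\mu\nu}.$$

We therefore write

$$X=f(t)\,S+\left[A(t)\,S+iB(t)\,Q+P(t)\,N\right]e^{i\mathbf k\cdot\mathbf x}, \tag{3.1}$$

and suppress the Fourier factor from now on.

On the background, $\nabla_\rho u_\mu=H\gamma_{\rho\mu}$ and $\nabla_\rho n_\mu=Hn_\rho u_\mu$. The three tensors are then parallel along $u$, and

$$\begin{aligned}
&n\!\cdot\!\nabla S=HQ, && n\!\cdot\!\nabla Q=H\left(\tfrac83S+2N\right), && n\!\cdot\!\nabla N=\tfrac23HQ,\\
&\Box S=8H^2S, && \Box Q=6H^2Q, && \Box N=2H^2N .
\end{aligned}\tag{3.2}$$

These relations give the action of $\Box$ on the bracket in Eq. (3.1).

The term $fS$ requires the perturbed operator. Let $K_{\mu\nu}=\nabla_\mu u_\nu$ and let $D_\mu$ be the spatial covariant derivative. The momentum constraint $D^\mu K_{\mu\nu}=D_\nu K$ and the continuity equation give

$$K_{\mu\nu}=H\gamma_{\mu\nu}-\dot\delta\,n_\mu n_\nu .$$

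The flow is geodesic, so $\Box u_\nu=D_\nu K+u_\nu K_{\rho\sigma}K^{\rho\sigma}$. Inserting this in $\Box S_{\mu\nu}=2K_{\mu\rho}K^\rho{}_\nu+2u_{(\mu}\Box u_{\nu)}$, we find to first order

$$\Box S=\left(8H^2-\tfrac{16}3H\dot\delta\right)S-ip\dot\delta\,Q-4H\dot\delta\,N,\qquad \Box f=-\ddot f-(3H-\dot\delta)\dot f . \tag{3.3}$$

There is no cross term in $\Box(fS)$, since $u\cdot\nabla S=0$.

With $\mathcal D=\partial_t^2+3H\partial_t+\mu^2+m^2$, Eq. (2.3) becomes

$$(\mathcal D-8H^2)\,f=r \tag{3.4}$$

at zeroth order, as in Refs. [7, 8]. At first order it becomes

$$\begin{aligned}
(\mathcal D+p^2-8H^2)A+\tfrac{16}3pHB&=r\delta+\dot\delta\left(\dot f-\tfrac{16}3Hf\right),\\
(\mathcal D+p^2-6H^2)B-2pHA-\tfrac43pHP&=-p\,\dot\delta f,\\
(\mathcal D+p^2-2H^2)P+4pHB&=-4H\dot\delta f .
\end{aligned}\tag{3.5}$$

As a check, consider de Sitter space ($r=0$) and shift the time coordinate by a constant times $e^{i\mathbf k\cdot\mathbf x}$. Calling the constant $\kappa$, this gives $\dot\delta=p^2\kappa$, $A=\kappa\dot f$, $B=-p\kappa f$ and $P=0$. These do solve Eq. (3.5).

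In the variable $t^{1/3}$ the system has a regular singular point at $t=0$. Its homogeneous solutions behave as powers of $t$ with exponents

$$\frac{-3\pm\sqrt{137}}6,\qquad\frac{-3\pm\sqrt{105}}6,\qquad\frac{-3\pm\sqrt{41}}6 .$$

All of these are irrational. The Frobenius method therefore gives exactly one solution that is a series in integer powers of $t^{1/3}$. It converges near $t=0$, extends to all $t>0$, and is entire in $m^2$ and $k$.

With the factor $t^\beta$ in the source, the corresponding series is the retarded solution for large $\beta$. Its coefficients are rational in $\beta$ and regular at $\beta=0$. This is the equivalence stated in Sec. 2.2.

### 3.2 Field equations in the conformal Newtonian gauge

The anisotropic stress vanishes on the background, so it is gauge invariant and can be read off from Eq. (3.1). The conservation law for $T+T^{vac}$ changes $\rho$ and $u_\mu$ at order $c_0$, but dust has no anisotropic stress at linear order.

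For the metric $ds^2=a^2[-(1+2\psi)d\tau^2+(1-2\phi)d\mathbf x^2]$, the traceless $ij$ equation and the Poisson equation [10] read

$$k^2(\psi-\phi)=\tfrac43\,c_0\,\xi^{-2\alpha}a^2P_\alpha,\qquad k^2\phi=-\tfrac23\,a^2r\delta+O(c_0).$$

Here $P_\alpha$ is the integral (2.4) of $P(m^2)$. Their ratio gives, to first order in $c_0$ and for every $k$,

$$\boxed{\;\eta(k,t)=-\frac{2c_0}{\xi^{2\alpha}}\;\frac{P_\alpha(k,t)}{r\,\delta}\;}\tag{3.6}$$

Equations (3.4)–(3.6) determine the slip with no free constant. For $\nu=1/3$, Eq. (2.5) gives

$$P_{3/2}=\frac2\pi\int_0^\infty\frac{dm}{m^2}\left[P(0)-P(m^2)\right].$$

## 4. Gravitational Slip Function

### 4.1 Long wavelengths

The bound of Appendix A is uniform in $k$, so the limit $k\to0$ can be taken inside Eq. (2.4). In this limit $B=0$, and the vector $Z=a^{3/2}(-f,P)^T$ obeys

$$\ddot Z+m^2Z-\mathsf WZ=\begin{pmatrix}-a^{3/2}r\\0\end{pmatrix},\qquad \mathsf W=\left(\tfrac34\lambda-\mu^2\right)\mathbf 1+\begin{pmatrix}8H^2&0\\4H\dot\delta&2H^2\end{pmatrix}. \tag{4.1}$$

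All entries of $\mathsf W$ are nonnegative. We now show that this fixes the sign of $\eta$.

First take $m=0$. By Eq. (2.2), the function $-f-\frac9{32}$ solves Eq. (3.4) with the source $\frac34\lambda-\frac9{32}\mu^2\ge0$ in place of $r$. Its series starts at $t^2$ with a nonnegative coefficient. The series for $P$ starts as $\frac94\delta$. An equation $\ddot y=Wy+j$ with $W,j\ge0$ preserves the positivity of $y$ and $\dot y$. Hence $-f\ge\frac9{32}$ and $P>0$, so both components of $Z(0)$ are positive at all times.

Next write $Z(m^2)=Z(0)-m^2\hat Z(m^2)$. Then

$$\hat Z(t)=\int_0^tdt'\,\frac{\sin m(t-t')}m\left[Z(0)+\mathsf W\hat Z\right](t'). \tag{4.2}$$

The components of $\hat Z$ start as $t^3$ and $t^{11/3}$. In the sup norms weighted by these powers, the integral operator is triangular, and its diagonal norms tend to $16/27$ and $1/11$ as $t\to0$. Away from $t=0$ it is a regular Volterra operator. The iteration of Eq. (4.2) therefore converges.

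Each iterate is a positive superposition of products of factors $\sin(my)/m$. These products satisfy

$$\frac{\sin my_1}m\,\frac{\sin my_2}m=\frac12\int_{|y_1-y_2|}^{y_1+y_2}dy\,\frac{\sin my}m .$$

It follows that $\hat Z=\int_0^td\varrho(y)\,\sin(my)/m$. Both components of $\varrho$ are nonzero positive measures, and $\int y\,d\varrho<\infty$. Substitution in Eq. (2.4) gives, for $\mathrm{Re}\,\alpha>2$,

$$\Gamma(2\alpha-2)\,Z_\alpha=\int_0^ty^{2\alpha-3}\,d\varrho(y). \tag{4.3}$$

By Landau's theorem [11], the Mellin transform of a positive measure is singular at the real point on its abscissa of convergence. The left side is analytic for $\mathrm{Re}\,\alpha>1$, so Eq. (4.3) holds for all $\alpha>1$. Thus $P_\alpha>0$ for every $\alpha\ge1$, and

$$\boxed{\;\eta(k\to0,t)/c_0<0\quad\text{for all } t>0\;}\tag{4.4}$$

This holds with or without the infrared regulator. By contrast, Eq. (1.1) changes sign at $a=a_\xi$.

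### 4.2 Closed form in the matter era

Set $\lambda=\mu=0$. Then $f$ and $P/\delta$ depend only on $mt$, so

$$f_\alpha=\varphi(\alpha)\,t^{2\alpha-2},\qquad P_\alpha=q(\alpha)\,t^{2\alpha-2}\,\delta .$$

The relation $-\Box X_{\alpha+1}=X_\alpha$ becomes

$$\begin{aligned}
4(\alpha+b_+)(\alpha+b_-)\,\varphi(\alpha+1)&=\varphi(\alpha), & b_\pm&=\frac{3\pm\sqrt{137}}{12},\\
4(\alpha+d_+)(\alpha+d_-)\,q(\alpha+1)&=q(\alpha)-\tfrac{16}9\varphi(\alpha+1), & d_\pm&=\frac{7\pm\sqrt{41}}{12},
\end{aligned}\tag{4.5}$$

with $\varphi(0)=1$ and $q(0)=0$. In terms of $(b)_x=\Gamma(b+x)/\Gamma(b)$, define

$$\epsilon(x)=\frac{(d_+)_x\,(d_-)_x}{(1+b_+)_x\,(1+b_-)_x},\qquad h(\alpha)=\sum_{j=0}^\infty\left[\epsilon(j)-\epsilon(j+\alpha)\right]. \tag{4.6}$$

The sum converges because $\epsilon(x)=O(|x|^{-4/3})$. Using $h(\alpha+1)=h(\alpha)+\epsilon(\alpha)$ and $b_+b_-=-8/9$, one verifies that Eq. (4.5) is solved by

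$$\varphi(\alpha)=\frac{4^{-\alpha}}{(b_+)_\alpha(b_-)_\alpha},\qquad q(\alpha)=\frac{4^{-\alpha}\,h(\alpha)}{2\,(d_+)_\alpha(d_-)_\alpha}.$$

These expressions are thus correct at positive integer $\alpha$. After multiplication by $\Gamma(2\alpha-2)$, they grow at most polynomially in $\mathrm{Re}\,\alpha\ge2$, by Stirling's formula. So do the true coefficients, by Eq. (4.3). Carlson's theorem [12] states that an analytic function of such growth that vanishes at the integers is zero. The expressions are therefore correct for all $\alpha\ge1$, and

$$\boxed{\;\eta(k\to0,t)=-\frac{4^{-\alpha}\,h(\alpha)}{(d_+)_\alpha\,(d_-)_\alpha}\;c_0\left(\frac t\xi\right)^{1/\nu}\;}\tag{4.7}$$

Since $h(1)=1$ and $h(3/2)\simeq1.054$, this gives

$$\eta=-\tfrac92\,c_0\,(t/\xi)^2\quad(\nu=\tfrac12),\qquad \eta\simeq-1.89\,c_0\,(t/\xi)^3\quad(\nu=\tfrac13).$$

There is no logarithm. The harmonic approximation behind Eq. (1.1) needs $|\dot\delta/\delta|\gg H$, whereas here $\dot\delta/\delta=H$.

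The stress perturbation used in Ref. [3] is in fact the decaying mode $\delta\propto H$, but this does not account for the difference. Equation (3.5) holds for that mode too. For $\nu=1/2$ it again gives a pure power in the matter era, $\eta=-\frac{27}{16}c_0(t/\xi)^2$.

### 4.3 Quantitative estimate at $z=0$

Now take $\lambda=3/\xi^2$ and $\mu=0$, and use $s=3t/2\xi$ as the time variable. Up to normalization, $a^{3/2}=\sinh s$ and

$$\delta=s^{2/3}\left(1-\tfrac7{99}s^2+0.00722\,s^4-0.00074\,s^6+\cdots\right).$$

For integer $\alpha$, Eq. (4.1) gives the recursion

$$\partial_s^2Z_{\alpha+1}=\begin{pmatrix}1+\frac{32}9\coth^2s&0\\ \frac83\coth s\;\partial_s\delta&1+\frac89\coth^2s\end{pmatrix}Z_{\alpha+1}+Z_\alpha,\qquad Z_0=\begin{pmatrix}-1/\sinh s\\0\end{pmatrix}.$$

Let $\Sigma_\alpha(s)$ be the second component of $Z_\alpha$ divided by its leading term. Then

$$\eta=-2q(\alpha)\,c_0\left(\frac t\xi\right)^{2\alpha}\frac{s^{2/3}}\delta\,\frac{\sinh s}s\;\Sigma_\alpha(s), \tag{4.8}$$

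and the recursion yields

$$\begin{aligned}
\Sigma_1&=1+0.2210\,s^2+0.0192\,s^4+0.0005\,s^6+\cdots,\\
\Sigma_2&=1+0.1472\,s^2+0.0093\,s^4+0.0002\,s^6+\cdots,\\
\Sigma_3&=1+0.1106\,s^2+0.0053\,s^4+\cdots .
\end{aligned}$$

For $\Omega=0.25$ today, $s=1.317$, $t/\xi=0.878$ and $\delta/s^{2/3}=0.896$. The three series give $1.444$, $1.284$ and $1.208$. The quantity $1/(\Sigma_\alpha-1)$ is nearly linear in $\alpha$, and interpolating it gives $\Sigma_{3/2}\approx1.35$. Hence

$$\eta(k\to0,\,z=0)\approx-2.5\,c_0\quad(\nu=\tfrac13),\qquad -7.4\,c_0\quad(\nu=\tfrac12). \tag{4.9}$$

These are numerical estimates from truncated series, and the first also uses interpolation. For $\nu=1/3$, Ref. [3] obtains $-1.491\,c_t$, which is $-0.67\,c_0$ for the value $c_t=0.45\,c_0$ used there.

### 4.4 Short wavelengths

We now take $k\to\infty$ at fixed $t$, for $1\le\alpha<2$, that is, for $1/4<\nu\le1/2$. Choose comoving units with $a\simeq\tau^2$ at early times, and put

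$$\sigma=\int_0^\tau a^2\,d\tau'=\int_0^ta\,dt' .$$

For $k\tau\ge1$ it is convenient to use $\tilde B=B+f\dot\delta/p$ and $Y=a\,(A,\tilde B,P)^T$. Equation (3.5) then takes the form

$$Y''+\omega^2Y=-k\mathcal H\,\mathsf MY+VY+a^3J,\qquad \mathsf M=\begin{pmatrix}0&\frac{16}3&0\\-2&0&-\frac43\\0&4&0\end{pmatrix}. \tag{4.10}$$

Here $\omega^2=k^2+(m^2+\mu^2)a^2$ and $V=a''/a+\mathcal H^2\,\mathrm{diag}(8,6,2)$. The source $J$ is given in Eq. (A.3).

The matrix $\mathsf M$ is antisymmetric for the norm $|Y|^2=\frac34|Y_1|^2+2|Y_2|^2+\frac23|Y_3|^2$, and its eigenvalues are $0$ and $\pm4i$. This term describes the boost of a tensor transported along a light ray. It amplifies one polarization by a factor $a^2$.

Appendix A proves the following bounds for real $m$, with $c$ independent of $k$ and $m$:

$$|Y|+|Y'|/\omega\le c\,a^2,\qquad |J|\le c\,\tau^{-4},\qquad |P(m^2)-P(0)|\le c\,\min(1,m^2/k). \tag{4.11}$$

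Set $m^2=kw^2$ with $w$ fixed and real, and define $Y_\pm=e^{\mp ik\tau}\,(Y\pm Y'/ik)/2a^2$. These amplitudes are bounded, and Eq. (4.10) gives

$$Y_\pm'=-2\mathcal HY_\pm\pm\tfrac i2\left(w^2a^2+\mathcal H\mathsf M\right)\left(Y_\pm+e^{\mp2ik\tau}Y_\mp\right)+O(1/k\tau^2).$$

Without the oscillating term and the remainder, this equation has the propagator

$$U_\pm(\tau,\tau_*)=e^{\pm iw^2(\sigma-\sigma_*)/2}\,(a/a_*)^{-2\pm i\mathsf M/2},$$

whose norm is one. In the Duhamel formula, the oscillating factor multiplies an amplitude of order $1/\tau$ whose derivative is of order $1/\tau^2$. One integration by parts therefore gives

$$Y_\pm(\tau)=U_\pm(\tau,\tau_*)\,Y_\pm(\tau_*)+O(1/k\tau_*). \tag{4.12}$$

Now put $\tau_*=x_*/k$ and let $k\to\infty$ at fixed $x_*$. The matrix factor in $U_\pm$ tends to the projector on the amplified polarization, and $\sigma_*\to0$. The parameters $m^2\tau_*^6$, $\mu^2\tau_*^6$ and $\lambda\tau_*^6$ also tend to zero. Hence $Y_\pm(\tau_*)$ tends to $Y^0_\pm(x_*)$, the amplitude for the problem with $m=\mu=\lambda=0$, which depends only on $x=k\tau$.

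Applied to that problem, Eq. (4.12) shows that $Y^0_\pm(x)$ converges as $x\to\infty$ to a vector along the amplified polarization. Appendix B proves that the third components of both limits equal $C/2$, where $C$ is a real, strictly positive constant. Letting $x_*\to\infty$, we obtain

$$P(kw^2)=C\,a\,\cos\left(k\tau+\tfrac12w^2\sigma\right)+o(1). \tag{4.13}$$

For $\alpha=1$ we simply set $w=0$. For $1<\alpha<2$ we insert Eq. (4.13) in Eq. (2.5), which is allowed by the last bound in Eq. (4.11) and dominated convergence. The remaining integral is

$$\frac{2\sin\pi\alpha}\pi\int_0^\infty dw\;w^{1-2\alpha}\left(e^{-bw^2}-1\right)=\frac{b^{\alpha-1}}{\Gamma(\alpha)},\qquad b=\mp\tfrac i2\sigma .$$

Equation (3.6) then gives our main result for subhorizon modes:

$$\boxed{\;\eta(k,t)=-\frac{8C}{9\,\Gamma(\alpha)}\;\frac{c_0}{\Omega H^2\xi^2}\;\frac a\delta\left(\frac{\sigma}{2k\xi^2}\right)^{\alpha-1}\left[\cos\left(k\tau-\frac\pi2(\alpha-1)\right)+o(1)\right]\;}\tag{4.14}$$

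This expression is independent of the choice of comoving units and of the regulator $\mu$. The constant $C$ does not depend on $\nu$, $\lambda$ or $\mu$. Appendix B proves $C>1.3$ and estimates $C\approx13.3$.

For $\Omega=0.25$ and $a=1$ today, one has $\Omega H^2\xi^2=1/3$, $\delta/a=0.746$ and $\sigma=0.478\,\xi$. For $\nu=1/3$ this gives

$$\eta(k,z=0)\approx-\frac{26\,c_0}{\sqrt{k\xi}}\,\cos\left(k\tau_0-\frac\pi4\right). \tag{4.15}$$

The envelope exceeds the flat-space correction $\delta G(k)/G_0=c_0(k\xi)^{-3}$ by a factor proportional to $(k\xi)^{5/2}$.

## 5. Conclusions

Equations (3.4)–(3.6) give the slip produced by $G(\Box)$ at every wavenumber. At long wavelengths they replace Eq. (1.1) by a function of fixed sign, with the closed form (4.7) in the matter era. The sign agrees with the one found in Ref. [3] at $z=0$, and the estimated magnitude is nearly four times larger.

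At short wavelengths the slip is dominated by a wave in $T^{vac}_{\mu\nu}$ that is launched when the mode enters the horizon. The tensor box then amplifies this wave, and the slip falls only as $k^{1-1/2\nu}$. A treatment that replaces $G(\Box)$ by $G(k)$ and sets $\phi=\psi$ misses this term. Since it oscillates at frequency $k/a$, observational bounds derived for a slowly varying slip do not apply to it directly.

The results have three limitations:

1. They concern the term linear in $c_0$. The limit $k\to\infty$ is taken in that term.
2. As in Ref. [3], the matter is dust. Modes that enter the horizon during a radiation era require a separate calculation.
3. The nonlocal operator is defined by analytic continuation. Starting the retarded integral at a finite time would add the growing homogeneous modes of Refs. [7–9], and would define a different model.

## Appendix A. Uniform Bounds

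We work on a bounded time interval, with $a\simeq\delta\simeq\tau^2$ and $t\simeq\tau^3/3$ at early times. The mass $m$ is real, $\bar m^2=m^2+\mu^2$, and $c$ denotes constants independent of $k$ and $m$.

Suppose that $Y''+\omega^2Y=\mathcal VY+\mathcal J$, with $\omega$ positive and nondecreasing. Differentiating $E^2=|Y|^2+|Y'|^2/\omega^2$ gives

$$E'\le\frac{\|\mathcal V\|}{2\omega}\,E+\frac{|\mathcal J|}\omega . \tag{A.1}$$

**Background.** We first show that

$$|f|+t|\dot f|\le c. \tag{A.2}$$

For $\bar mt\le1$ this follows from the series solution, which after rescaling $t$ depends continuously on parameters in a compact set. For $\bar mt\ge1$, apply Eq. (A.1) in the variable $t$ to $a^{3/2}(f-r/\bar m^2)$. Here $\omega=\bar m$, $\mathcal V=O(t^{-2})$ and $\mathcal J=O(\bar m^{-2}t^{-3})$. At $\bar mt=1$ we have $E=O(1/\bar m)$, and Gronwall's inequality preserves this bound. Equation (A.2) follows.

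**Sources.** For $k\tau\le1$ we use Eq. (4.10) with $B$ in place of $\tilde B$. Then $J$ is the right side of Eq. (3.5), and Eq. (A.2) gives $|J|\le c\tau^{-4}$.

For $k\tau\ge1$ we use $\tilde B=B+fv$, where $v=\dot\delta/p$. By Eq. (3.4) the source becomes

$$J=\Big(r\delta+\dot\delta\dot f,\;\;\;v\,(r+2H^2f)+2\dot v\dot f+f\,(\ddot v+3H\dot v),\;\;\;0\Big)^T. \tag{A.3}$$

Since $|\partial_t^jv|\le c\tau/(kt^j)$, we again have $|J|\le c\tau^{-4}$. The switch of variables at $k\tau=1$ changes $E$ by $O(a^2)$.

**Perturbations.** For $\omega\tau\le1$ the rescaled parameters $k\tau$, $\bar m^2\tau^6$ and $\lambda\tau^6$ lie in a compact set. The series solution then gives $|Y|+\tau|Y'|\le ca^2$.

At later times use Eq. (A.1) with $\|\mathcal V\|\le4k\mathcal H+c\tau^{-2}$ and $k\le\omega$. This gives

$$\left(\frac E{a^2}\right)'\le\frac c{\omega\tau^2}\left(1+\frac E{a^2}\right).$$

The integral of $1/\omega\tau^2$, starting from $\omega\tau=1$, is at most one. Hence $E\le ca^2$. In particular $|P|\le ca$ for all $k$ and all real $m$.

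**Small masses.** Let $k\ge1$ and $m^2\le k$, and write $\Delta f=f(m^2)-f(0)$. This difference solves the $m=0$ equation with source $-m^2f(m^2)$. Its series starts at $t^2$, above both homogeneous exponents, so it is given by a convergent retarded integral. Therefore

$$|\Delta f|+t|\Delta\dot f|\le c\,m^2t^2 .$$

It follows that $Y(m^2)-Y(0)$ solves the $m=0$ version of Eq. (4.10) with a source $|J|\le cm^2\tau^2$. At $k\tau=1$ the series gives $E/a^2\le cm^2k^{-6}$ for this difference. Afterwards Eq. (A.1) gives

$$\left(\frac E{a^2}\right)'\le\frac c{k\tau^2}\,\frac E{a^2}+\frac{c\,m^2\tau^4}k .$$

Thus $|P(m^2)-P(0)|\le cm^2/k$, which completes the proof of Eq. (4.11).

## Appendix B. The Constant $C$

Set $m=\mu=\lambda=0$, so that $f=-9/32$, and normalize $\delta=x^2$ with $x=k\tau$. Expanding $A$, $B$ and $P$ in powers of $x$, Eq. (3.5) gives

$$\begin{aligned}
(n^2+3n-32)A_n&=-A_{n-2}-\tfrac{32}3B_{n-1}+15\,\delta_{n,2},\\
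(n^2+3n-24)B_n&=-B_{n-2}+4A_{n-1}+\tfrac83P_{n-1}+\tfrac9{16}\,\delta_{n,3},\\
(n^2+3n-8)P_n&=-P_{n-2}-8B_{n-1}+\tfrac92\,\delta_{n,2}.
\end{aligned}$$

In this appendix the subscripts label Taylor coefficients. The first ones are

$$A_2=-\tfrac{15}{22},\quad P_2=\tfrac94,\quad B_3=-\tfrac{225}{352},\quad A_4=-\tfrac{15}8,\quad P_4=\tfrac{63}{440},\quad B_5=-\tfrac{11403}{28160}.$$

For even $n$ define

$$(\mathsf a_n,\;\mathsf p_n,\;\mathsf b_{n+1})=(-1)^{n/2+1}\,(n-2)!\,\left(\tfrac34A_n,\;P_n,\;(n-1)B_{n+1}\right).$$

Then $(\mathsf a_6,\mathsf p_6,\mathsf b_7)\simeq(5.068,\,1.615,\,4.463)$, and the later terms obey

$$\begin{aligned}
(n^2+3n-32)\,\mathsf a_n&=(n-2)\left[(n-3)\,\mathsf a_{n-2}+8\,\mathsf b_{n-1}\right],\\
(n^2+3n-24)\,\mathsf b_n&=(n-2)\left[(n-3)\,\mathsf b_{n-2}+\tfrac{16}3\,\mathsf a_{n-1}+\tfrac83\,\mathsf p_{n-1}\right],\\
(n^2+3n-8)\,\mathsf p_n&=(n-2)\left[(n-3)\,\mathsf p_{n-2}+8\,\mathsf b_{n-1}\right].
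\end{aligned}$$

On each right side the coefficients are positive and sum to $n^2+3n-10$. Each new term is therefore a weighted mean of earlier ones, multiplied by a factor $1+O(n^{-2})$. This factor is below one only in the last line. The sequences are consequently bounded, and for $n\ge6$

$$\mathsf p_n\ge1.61\prod_{j=8,10,\dots}\left(1-\frac2{j^2+3j-8}\right)>1.3 . \tag{B.1}$$

In particular, $P(x)$ is an even entire function of exponential type, real on the real axis.

To connect these coefficients with Eq. (4.13), consider

$$\Phi(x)=\frac{e^{ix}}{2x^2}\left(P+i\,\frac{dP}{dx}\right),\qquad \mathrm{Im}\,x\ge0,\quad|x|\ge1 .$$

For real $x\to+\infty$ this differs by $O(1/x)$ from the third component of $Y^0_-$, so it has a limit. For $x\to-\infty$ it has the complex conjugate limit. On the imaginary axis,

$$2\Phi(iy)=e^{-y}\sum_{n\ \mathrm{even}}\mathsf p_n\,\frac{y^{n-2}+n\,y^{n-3}}{(n-2)!}. \tag{B.2}$$

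The weights in this sum are positive and their total tends to one, so $\Phi$ is bounded there as well.

We now use two Phragmén–Lindelöf theorems [12]. The first states that a function of exponential type in a quadrant, bounded on the boundary, is bounded inside. Hence $\Phi$ is bounded in its whole domain. The second states that if a bounded analytic function in a sector has limits along both edges, then these limits coincide and are attained uniformly in the sector.

It follows that the limit $C/2$ is real and equals $\lim_{y\to\infty}\Phi(iy)$. Equations (B.1) and (B.2) then give $C>1.3$. Since $Y^0_+$ is the complex conjugate of $Y^0_-$, its third component has the same limit.

The amplified polarization is $(\frac43,\mp i,1)$, so either $\mathsf a_n$ or $\mathsf p_n$ can be used to estimate $C$. At $n=18,20,22$ the recursion gives

$$\mathsf a_n=9.7440,\;10.0530,\;10.3129,\qquad \mathsf p_n=7.6250,\;8.0847,\;8.4762 .$$

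Fitting each triple to $C-\kappa_1/(n+\kappa_2)$ gives $13.3$ and $13.4$. This extrapolation enters only the quoted value of $C$ and the prefactor of Eq. (4.15).
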